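# Linear statistics in the Coulomb gas: cumulants of all orders in dimension three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth linear statistics $\mathcal L_N=\sum_i f(x_i)$ of a Coulomb gas in a general potential with a smooth connected droplet. Bourgade, Le Doussal and Schehr obtained boundary formulas for the third and fourth cumulants by exchanging the large-$N$ limit with derivatives in the potential, and justified the exchange for $d=2$, $\beta=2$. We justify it in every dimension $d\ge3$ and for cumulants of every order, whenever the plasma coupling is below a constant independent of $N$. No symmetry is assumed, and $f$ may overlap the edge. The proof is a cluster expansion that converges up to the free boundary and can be differentiated as the droplet moves. A separate argument gives the third cumulant in the plane at every $\beta$, for most potentials along the tilt.

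## 1. Introduction

### 1.1. Overview and related works

The particles of a confined Coulomb gas concentrate on a compact set, the droplet. In the plane, smooth linear statistics are asymptotically Gaussian, with a Dirichlet energy as variance [RV, AHM, LS, BBNY]. In higher dimension, the Gaussian limit obtained in [S] is conditional on the absence of a phase transition.

Higher cumulants are smaller, and their leading terms are carried by the edge. They were computed formally for normal matrices in [WZ], and for radial data in any dimension in [DLMS]. Bourgade, Le Doussal and Schehr [BLS] found the third and fourth for general droplets, and proved their formulas for $d=2$, $\beta=2$. See [FE] for complete expansions in that determinantal case, and [BL] for the planar fluid phase. For general $d$, the last remark of [BLS, Section 4] reduces the formulas to bounds on derivatives of the free energy, which are left open.

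We prove these bounds, to all orders, for $d\ge3$ at fixed small coupling. The sine-Gordon transformation and the expansion over its wells come from the work on Debye screening of Brydges [B], Brydges and Federbush [BF], and Imbrie [I]. Federbush and Kennedy [FK] extended that approach to a two-component gas in an insulating ball. Here the boundary is free, has an arbitrary smooth shape, and moves with the potential.

Section 2 contains the elliptic estimates. Section 3 represents the partition function as a Gaussian integral, and Section 4 bounds its factors. Section 5 proves the main theorem. Section 6 treats the third cumulant beyond weak coupling. Appendix A proves that the droplet moves smoothly.

### 1.2. Coulomb gas and linear statistics

Let $V_d(x)=|x|^{2-d}/(d-2)$ for $d\ge3$, and $V_2(x)=-\log|x|$. Let $\Omega_d=|S^{d-1}|$, so that $g=V_d/\Omega_d$ is the fundamental solution of $-\Delta$. The Gibbs measure is
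$$
\frac1{Z_{N,U}}\exp\Big(-\beta\sum_{i<j}V_d(x_i-x_j)-\beta N\sum_iU(x_i)\Big)\prod_i dx_i .
$$
Its cumulants are denoted by $\langle\,\cdot\,\rangle_{c,U}$. The inverse temperature at the interparticle scale is the *coupling*
$$
\Gamma=\beta N^{1-2/d}.
$$
The usual thermodynamic limit keeps $\Gamma$ fixed.

Put $U_s=U+sf$. The equilibrium density $\mu_s$ minimizes $\int U_s\,d\mu+\frac12\iint V_d\,d\mu\,d\mu$ among probability measures, and $\mathcal E(U_s)$ is the minimum. Let $\zeta_s=U_s/\Omega_d+g*\mu_s-\text{const}$, normalized to vanish on the support of $\mu_s$. We assume throughout:

1. $U\in C^\infty(\mathbb R^d)$, $\liminf_{|x|\to\infty}U(x)/|x|>0$, and $f\in C_c^\infty(\mathbb R^d)$.
2. $\mu_0=\Omega_d^{-1}\Delta U\,\mathbf 1_{D_0}$, where $D_0$ is a bounded connected open set with smooth boundary, and $\Delta U>0$ on $\overline{D_0}$.
3. $\zeta_0>0$ outside $\overline{D_0}$.

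Holes and handles are allowed. Define
$$
R_N(s)=\log Z_{N,U_s}+\beta N^2\mathcal E(U_s),\qquad \kappa_q(s)=(-1)^{q+1}\partial_s^q\mathcal E(U_s).
$$
Differentiating $\log Z_{N,U_s}$ gives the exact identity
$$
\beta^{q-1}N^{q-2}\langle\mathcal L_N^q\rangle_{c,U_s}=\kappa_q(s)+(-1)^q\frac{R_N^{(q)}(s)}{\beta N^2}.\tag{1.1}
$$

### 1.3. Main results

#### 1.3.1. All cumulants: general formula

**Theorem 1.1.** *Let $d\ge3$. There are $\theta_0,\Gamma_0>0$, depending only on $d$ and $U$, such that the following holds. If $\beta N\ge\theta_0$ and $\Gamma\le\Gamma_0$, then for every $q\ge1$,*
$$
|R_N^{(q)}(0)|\le C(U,f,q)\,N .
$$
*Consequently*
$$
\langle\mathcal L_N^q\rangle_{c,U}=\frac1{\beta^{q-1}N^{q-2}}\Big(\kappa_q(0)+O_{U,f,q}\Big(\frac1{\beta N}\Big)\Big).
$$

At fixed $\Gamma\le\Gamma_0$ the error in the parentheses is $O(N^{-2/d})$. The threshold does not depend on $q$.

#### 1.3.2. Boundary integrals

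Let $D_s$ be the droplet of $U_s$. Let $f^{D_s}$ equal $f$ in $D_s$ and its bounded harmonic extension outside, with no flux at infinity. Let $K_s$ be the jump of its outward normal derivative, exterior minus interior. By Lemma 2.1 below, the shape derivatives of [BLS, Section 2] are legitimate. They give
$$
\kappa_2(s)=\frac1{\Omega_d}\int|\nabla f^{D_s}|^2,\qquad
\kappa_q(s)=\frac{(-1)^q}{\Omega_d}\,\partial_s^{q-3}\int_{\partial D_s}\frac{K_s^3}{\Delta U_s}\quad(q\ge3).
$$
In particular, with $K=K_0$,
$$
\kappa_4(0)=-\frac1{\Omega_d}\int_{\partial D_0}\Big[\frac{3K^2}{\Delta U}\Lambda^+\Big(\frac{K^2}{\Delta U}\Big)+\frac{4K^3\Delta f+2\mathsf HK^4}{(\Delta U)^2}+\frac{K^4\,\partial_n\Delta U}{(\Delta U)^3}\Big].
$$
Here $\Lambda^+$ is the exterior Dirichlet-to-Neumann operator and $\mathsf H$ is the sum of the principal curvatures.

Theorem 1.1 therefore proves the formulas of [BLS], and the all-order radial formulas of [DLMS], when $\beta N\to\infty$ and $\Gamma\le\Gamma_0$. In that regime it also shows that $\sqrt\beta\,(\mathcal L_N-\langle\mathcal L_N\rangle)$ converges to a centered Gaussian of variance $\kappa_2(0)$.

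**Remark.** The formulas of [BLS] are proposed also at fixed $\beta$. For $d\ge3$ this means $\Gamma\to\infty$, where crystallization is expected. Theorem 1.1 does not cover that regime.

#### 1.3.3. Third cumulant: beyond weak coupling

**Theorem 1.2.** *Let $d\in\{2,3\}$ and $\Gamma_1>0$. There are $s_0,C,N_0>0$, depending on $U,f,\Gamma_1$, such that for $N\ge N_0$, $\Gamma\ge\Gamma_1$ and $0<\varepsilon<1$,*
$$
\big|\beta^2N\langle\mathcal L_N^3\rangle_{c,U_s}-\kappa_3(s)\big|\le C\varepsilon^{-3/2}\beta^{1/2}N^{1-3/d}
$$
*for all $s\in[-s_0,s_0]$ outside a set of measure at most $\varepsilon$. This set may depend on $N$ and $\beta$.*

The error tends to zero for every fixed $\beta$ when $d=2$, and whenever $\beta\to0$ when $d=3$.

### 1.4. Main steps of the method

We measure distances in Debye lengths and expand around the thermal equilibrium density, as in [AS, S]. The screened potential has long-range tails along the edge, so exponential decay is unavailable. We prove instead, with a barrier, that it is summable.

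The sine-Gordon action has a well at each multiple of $2\pi$, and the regions in different wells are separated by contours. A contour that reaches the edge acts on the whole boundary through the vacuum. The $L^1$ trace inequality shows that its total effect is still bounded by its area.

Finally, all objects are transported with the droplet, in the spirit of [LS]. In these coordinates a derivative in $s$ costs no power of $N$.

## 2. The gas at the Debye scale

### 2.1. Equilibrium droplets and conventions

The following is a version of the stability theorems of [Sch, SS]. It is proved in Appendix A.

**Lemma 2.1.** *Let $d\ge2$ and $k\ge3$. For small $|s|$ there are diffeomorphisms $\Phi_s$ of $\mathbb R^d$, of class $C^k$ in $(s,x)$, equal to the identity at $s=0$ and outside a fixed ball, such that $\mu_s=\Omega_d^{-1}\Delta U_s\mathbf 1_{D_s}$ with $D_s=\Phi_s(D_0)$. With $t=\operatorname{dist}(\cdot,D_0)$,*
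$$
\zeta_s\circ\Phi_s\ge c(U)\min(t,t^2),\qquad |\partial_s^j(\zeta_s\circ\Phi_s)|\le C(U,f,k)\min(1,t^2)\quad(1\le j\le k-2).
$$

Until Section 6, let $d\ge3$, fix $q$, and take $k=q+d+5$. Constants $c,C$ depend only on $d$ and $U$. For $0\le j\le q+1$, constants $C_j$ may also depend on $f$ and $q$, **except that $C_0=C$**. We take $|s|\le s_0(U,f,q)$ small.

Set
$$
L=(\Omega_d\beta N)^{1/2},\qquad M=N/L^d=(\Omega_d\Gamma)^{-d/2},\qquad a^{-1}=\lfloor M^{1/(d+2)}\rfloor .
$$
The hypothesis of Theorem 1.1 allows us to take $L$ and $M$ large in terms of $d$ and $U$. Then
$$
a^{-2}\le Ma^d\le2a^{-2}.\tag{2.1}
$$
In the variable $y=Lx$, the interaction $\beta V_d$ becomes $g/M$. Put $b(y)=\mu_s(y/L)$ and $\xi(y)=L^2\zeta_s(y/L)$. Let $\eta$ denote convolution with a smooth radial probability density supported in $B(0,a)$, obtained by rescaling a fixed one.

**Transport convention.** We pull everything back by $\Psi_s(y)=L\Phi_s(y/L)$ and keep the Euclidean notation. Thus $dy$, $\Delta$ and the Dirichlet integral depend on $s$, and a convolution kernel $\mathsf k$ stands for $\mathsf k(z)$ with $z=\Psi_s(y)-\Psi_s(y')$. Its $j$-th derivative in $s$ is bounded by $C_j\sum_{i\le j}|z|^i|\nabla^i\mathsf k(z)|$. The flat and transported metrics are comparable within a factor $2$.

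The droplet is now the fixed set $D=LD_0$. Using flat distances, let
$$
\delta=1+\operatorname{dist}(\cdot,D),\qquad \omega=e^{-\delta},\qquad \sigma=\delta^{-3/2}(1+\delta/L)^{-d}.
$$
Then $\sigma\ge c\,\delta^{-d-2}\ge c'\omega$ and $\int\omega\le CL^d$. Lemma 2.1 gives
$$
e^{-\xi}\le C\omega^{10},\qquad |\partial_s^j\xi|\le C_j\delta^2\ \ (j\ge1),\qquad b\ge c\mathbf 1_D,\qquad|\partial_s^jb|\le C_j\mathbf 1_D.\tag{2.2}
$$
A *cell* $Q$ is a cube of the grid $a\mathbb Z^d$. Its center is $y_Q$, and $\delta_Q,\omega_Q,\sigma_Q$ are the values there.

### 2.2. Thermal density and screened potential

Let $\mathcal H=\{u\in H^1_{\rm loc}:\nabla u\in L^2\}$. Elliptic equations are understood weakly, with test functions in $\mathcal H$. Since $\mathcal H$ contains the constants, this imposes zero flux at infinity.

Using the flat structure, define Banach spaces $Y$ and $X\subset\mathcal H$ by
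$$
\|F\|_Y=\sup_y\frac1{\sigma(y)}\Big(\delta(y)^{-d}\int_{B(y,\delta(y)/2)}|F|^{2d}\Big)^{1/(2d)},\qquad
\|u\|_X=\sup\delta^{-1/2}|u|+\|\Delta u\|_Y .
$$
By interior $W^{2,2d}$ estimates, $|\nabla u|\le C\delta^{-1/2}\|u\|_X$, and the $L^{2d}$ averages of $\nabla^2u$ on these balls are at most $C\delta^{-3/2}\|u\|_X$.

**Lemma 2.2.** *There is $w\in X$ such that $\rho=e^{w-\xi}$ satisfies $\Delta w=\rho-b$. In particular $M\int\rho=N$. The operator $B=(-\Delta+\eta\rho\eta)^{-1}:Y\to X$ exists, and*
$$
\|\partial_s^jw\|_X+\|\partial_s^jB\|_{Y\to X}\le C_j,\qquad|\partial_s^j\rho|\le C_j\omega^9,\qquad \rho\ge c\ \text{ on }D .
$$

*Proof.* The first three steps take place at $s=0$.

*Step 1: a barrier.* Let $v\in\mathcal H$ vanish on $D_0$ and solve $-\Delta v=(1+|x|)^{-d-1}$ outside, with zero flux at infinity. It is nonnegative, bounded and Lipschitz. Let $\chi_0$ be a cutoff equal to $1$ near $\overline{D_0}$ and supported in a thin neighborhood of it. Put
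$$
\mathsf b(y)=\delta^{1/2}\chi_0(y/L)+AL^{1/2}v(y/L)+\big(1-\operatorname{dist}(y,D^c)\big)_+^2 .
$$
In the exterior collar $|\Delta\delta|\le C/L$, so $-\Delta\delta^{1/2}\ge\frac18\delta^{-3/2}$ if the collar is thin. Derivatives of $\chi_0$ produce errors $O(L^{-3/2})$, which the second term dominates when $A$ is a large constant.

Across $\partial D$, the outward derivative of $\mathsf b$ drops from $2$ to $\frac12+O(AL^{-1/2})$. The surface part of $-\Delta\mathsf b$ is therefore positive. Hence
$$
0\le\mathsf b\le C\delta^{1/2},\qquad-\Delta\mathsf b\ge c\sigma-C\mathbf 1_D.\tag{2.3}
$$

*Step 2: the density.* By (2.2) and (2.3), for $\epsilon$ small and $A'$ large, $-A'-\epsilon\mathsf b$ and $A'$ are a subsolution and a supersolution of $\Delta w=e^{w-\xi}-b$. Minimizing $\int(\frac12|\nabla w|^2+e^{w-\xi}-bw)$ between them gives a solution. It satisfies $\|w\|_X\le C$ and $c\mathbf 1_D\le\rho\le C\omega^9$.

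*Step 3: the linear problem.* The form $\int(|\nabla u|^2+\rho u^2)$ is coercive on $\mathcal H$. If $|F|\le\sigma$, comparison with a multiple of $\mathsf b+C$ bounds the solution of $(-\Delta+\rho)u=F$ by $C\delta^{1/2}$. Thus $\|u\|_X\le C$.

If only $\|F\|_Y\le1$, split $F=\sum F_i$ by a partition of unity on balls of radius comparable to $\delta$. Set $u_1=\sum\chi_i\,(g*F_i)$, where $\chi_i$ is a cutoff at the same scale, equal to $1$ on the support of $F_i$. Hölder's inequality gives $|u_1|\le C\delta^2\sigma$ and $|\Delta u_1+F|\le C\sigma$. Subtracting $u_1$ reduces to the previous case. So $-\Delta+\rho:X\to Y$ has an inverse of norm at most $C$.

Moreover $\|\eta\rho\eta-\rho\|_{X\to Y}\to0$ as $a\to0$, uniformly in $L$. Indeed, on each set $\{\delta\le R\}$ both $\rho$ and the unit ball of $X$ are uniformly Lipschitz. Outside this set, $\omega^9\delta^{1/2}/\sigma$ is small when $R$ is large. Hence $\|B\|\le C$.

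*Step 4: dependence on $s$.* The transported Laplacian differs from the flat one only where $\delta\le C_1L$. The $s$-derivatives of its second-order coefficients are bounded by $C_j$, and those of its first-order coefficients by $C_j/L$.

By the interior estimates and (2.2), the map $(s,w)\mapsto-\Delta w+e^{w-\xi}-b$ from $\mathbb R\times X$ to $Y$ has derivatives bounded on bounded sets, uniformly in $L$. The implicit function theorem gives the bounds on $w$ and $\rho$, on an interval independent of $L$. The operators $\partial_s^j(-\Delta+\eta\rho\eta):X\to Y$ are bounded uniformly in $L$ and $a$, which gives the bounds on $B$. ∎

Define the symmetric kernel $G$ and the operator $T$ by
$$
G=\eta B\eta,\qquad Th=h-G(\rho h).
$$
Since $B\eta\rho=1$, we have $T1=0$.

By Lemma 2.2, $\int|\partial_s^jB(y,y')|\sigma(y')\,dy'\le C_j\delta(y)^{1/2}$. The kernel $\partial_s^j\eta$ is bounded by $C_ja^{-d}$ and has range $2a$. Therefore
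$$
\sum_{Q'}a^d\sigma_{Q'}\sup_{Q\times Q'}|\partial_s^jG|\le C_j\delta_Q^{1/2},\qquad
|\partial_s^jG(y,y')|\le C_ja^{-d}\delta(y)^{1/2}\delta(y')^{d+2}.\tag{2.4}
$$

## 3. Sine-Gordon representation

In this section "const" denotes quantities independent of $s$.

### 3.1. Short distances

Expanding the energy around $\mu_s$ shows that $e^{R_N}$ is a constant times the integral of
$$
\exp\Big(-\frac1{2M}\iint_{y\ne y'}g\,d\Big(\sum_i\delta_{y_i}-Mb\Big)^{\otimes2}-\sum_i\xi(y_i)\Big).
$$
Put $\nu=\sum_i\delta_{y_i}-M\rho$. Since $w+g*(\rho-b)$ is constant in space, expanding once more gives
$$
R_N=\text{const}-\frac M2\int w(\rho+b)+\log\mathcal K,\qquad
\mathcal K=\int e^{-\frac1{2M}\iint_{y\ne y'}g\,d\nu\,d\nu}\prod_i\rho(y_i)\,dy_i .
$$

Write $g=g_a+W$, with $g_a=\eta g\eta$. By Newton's theorem $W\ge0$, and
$$
|\partial_s^jW|\le C_jW^*,\qquad W^*=|y-y'|^{2-d}\mathbf 1_{|y-y'|\le4a},\qquad\int W^*dy'\le Ca^2 .
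$$
Let $\phi_0$ be the centered Gaussian field with covariance $g_a/M$, and let $\mathbb E_0$ be its expectation. Then $e^{-\iint g_a\,d\nu\,d\nu/(2M)}=\mathbb E_0e^{i\int\phi_0\,d\nu}$. The diagonal terms of $g_a$ contribute a constant. Imposing the particle number by Fourier inversion, we obtain
$$
\mathcal K=\text{const}\cdot e^{-\frac M2\iint W\rho\rho}\int_0^{2\pi}d\vartheta\;\mathbb E_0\big[\Xi(\phi)e^{-iM\int\rho\phi}\big],\qquad\phi=\phi_0+\vartheta .\tag{3.1}
$$
Here $\Xi(\phi)$ is the grand partition function with pair potential $W/M$ and activity $ze^{i\phi}$, where $z=M\rho\,e^{W*\rho}$.

Since $\sup z\cdot\int W/M\le Ca^2$, the Mayer series converges:
$$
\log\Xi(\phi)=M\int\rho\,e^{i\phi}+\mathcal V(\phi),\qquad
\mathcal V(\phi)=\sum_{k\ge1}\int z_k(\mathbf y)\,e^{i\sum_l\phi(y_l)}\,d\mathbf y .
$$
Here $d\mathbf y$ is flat Lebesgue measure. Up to the Jacobians, which we include in $z_k$, we have $z_1=z-M\rho$. For $k\ge2$, Penrose's identity [P] gives
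$$
z_k=\frac1{k!}\prod_lz(y_l)\sum_\tau\prod_{e\in\tau}\big(e^{-W_e/M}-1\big)\prod_{e\in\tau'}e^{-W_e/M}.
$$
The sum runs over trees on $\{1,\dots,k\}$, and $\tau'$ is a set of edges determined by $\tau$.

We have $W^*\le C(W+M)$, so $|\partial_s^j(e^{-W/M}-1)|\le C_j\min(1,W^*/M)$. It follows that $|z_k|\le\mathsf v(\mathbf y)$ and $|\partial_s^jz_k|\le C_jk^{2j}\mathsf v(\mathbf y)$, where
$$
\mathsf v(y_1)=CMa^2\omega(y_1)^9,\qquad
\mathsf v(\mathbf y)=\frac1{k!}\prod_l\big(CM\omega(y_l)^9\big)\sum_\tau\prod_{e\in\tau}\frac{W^*_e}M\quad(k\ge2).
$$
Integrating along the trees and using Cayley's formula and (2.1),
$$
\sum_{k\ge1}k\int_{y_1\in Q}\mathsf v(\mathbf y)\,e^{3\sum_l\delta(y_l)}\,d\mathbf y\le CMa^{d+2}\omega_Q\le C\omega_Q.\tag{3.2}
$$

### 3.2. The wells

Let $\mathcal I$ be the set of cells contained in $D$. We use the same letter for their union.

We extend functions from $\mathcal I$ to $\mathbb R^d$ by a folding map $\mathsf p$, equal to the identity on $\mathcal I$. For each unit lattice cube not contained in $D$, choose a nearest unit lattice cube contained in $D$. On the part of the first cube outside $\mathcal I$, let $\mathsf p$ be the corresponding translation. The target cubes lie within $2d$ of $\partial D$, and $|\mathsf p(y)-y|\le C\delta(y)$. The exponential decay of $\omega$ therefore gives
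$$
\int\omega\,(\varphi\circ\mathsf p)\le C\int_{\mathcal I}\varphi\quad(\varphi\ge0),\qquad
\int\omega\,|u-u\circ\mathsf p|^2\le C\int|\nabla u|^2.\tag{3.3}
$$
For the second inequality, integrate $\nabla u$ along the translation segments.

We regard $h\in\mathbb Z^{\mathcal I}$ as a function constant on cells, extended by $h=h\circ\mathsf p$. Let
$$
\chi(t)=\frac1{a\sqrt{2\pi}}\int_{-\pi}^{\pi}e^{-(t-t')^2/(2a^2)}dt',\qquad \mathsf e(t)=e^{it}-1-it+\frac{t^2}2 .
$$
Then $\sum_{n}\chi(t-2\pi n)=1$. Define
$$
P_Q(\psi)=\exp\Big(M\int_Q\rho\,\mathsf e(\psi)\Big)\times\begin{cases}\chi(\psi(y_Q)),&Q\in\mathcal I,\\1,&Q\notin\mathcal I.\end{cases}
$$
Insert the partition of unity in each cell of $\mathcal I$, and put $\psi=\phi-2\pi h$. The integrand of (3.1) becomes
$$
e^N\sum_{h\in\mathbb Z^{\mathcal I}}e^{-2\pi iM\int\rho h}\,e^{-\frac M2\int\rho\psi^2}e^{\mathcal V(\psi)}\prod_QP_Q(\psi).
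$$
Because $M\int\rho=N$, the summand is invariant under $(\vartheta,h)\mapsto(\vartheta+2\pi,h+1)$. We may thus integrate $\vartheta$ over $\mathbb R$ and sum $h$ modulo constants.

The Gaussian part now has action $\frac M2\mathcal Q_h$, where
$$
\mathcal Q_h(u)=\int|\nabla u|^2+\int\rho\,(\eta u-2\pi h)^2,\qquad u\in\mathcal H.
$$
Its minimum is $4\pi^2\int\rho\,h\,Th$, attained at $u=2\pi B\eta\rho h$. From now on $\phi$ is the centered Gaussian field with covariance $G/M$, and $\mathbb E$ is its expectation. Completing the square gives
$$
R_N=\text{const}-\frac M2\int w(\rho+b)-\frac M2\iint W\rho\rho+\log\mathcal N+\log\mathcal Z,\tag{3.4}
$$
where $\mathcal N=\int_{\mathbb R}d\vartheta\,\mathbb E_0e^{-\frac M2\int\rho(\phi_0+\vartheta)^2}$ and
$$
\mathcal Z=\sum_{h\in\mathbb Z^{\mathcal I}/\mathbb Z}e^{-2\pi iM\int\rho h-2\pi^2M\int\rho\,hTh}\;\mathbb E\Big[\Big(e^{\mathcal V}\prod_QP_Q\Big)(\phi-2\pi Th)\Big].\tag{3.5}
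$$

By Lemma 2.2, the two integral terms in (3.4) have $j$-th derivatives at most $C_jML^d=C_jN$. Gaussian differentiation, with $\partial_sg_a(y,y)=0$, gives
$$
\partial_s\log\mathcal N=\frac12\iint(\partial_sg_a)\,G\,\rho\rho-\frac12\int G(y,y)\,\partial_s(\rho\,dy).
$$
Since $|\partial_s^jg_a|\le C_ja^{2-d}$, (2.4) bounds the derivatives of $\log\mathcal N$ by $C_j(L/a)^d\le C_jN$. It remains to control $\log\mathcal Z$.

## 4. Contours and cells

### 4.1. Decomposition into contours

Call two cells of $\mathcal I$ *adjacent* if their centers are within $20da$, and set
$$
\|h\|=\sum_{Q,Q'\text{ adjacent}}|h_Q-h_{Q'}| .
$$
For large $L$, the segment between adjacent centers lies in $D$, and every point of $\overline D$ is within $2da$ of the center of a cell of $\mathcal I$.

Choose a smooth partition of unity $(\theta_Q)_{Q\in\mathcal I}$ on $\overline D$, with $\theta_Q(y_Q)=1$, $\operatorname{supp}\theta_Q\subset B(y_Q,3da)$ and $|\nabla\theta_Q|\le C/a$. Then $\tilde h=\sum h_Q\theta_Q$ satisfies
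$$
\int_D|\nabla\tilde h|+a^{-1}\int_{\mathcal I}|h-\tilde h|\le Ca^{d-1}\|h\|.\tag{4.1}
$$
In particular the adjacency graph is connected.

Let $S(h)$ be the set of centers of cells that have an adjacent cell with a different value. Split it into components by linking points within $100da$. A component is *small* if its diameter is at most $\epsilon_0L$, and *large* otherwise. Here $\epsilon_0$ is a small constant depending on $D_0$.

A *contour* is a nonzero $\gamma\in\mathbb Z^{\mathcal I}/\mathbb Z$ such that $S(\gamma)$ is either one small component or a union of large ones. We call $\gamma$ small or large accordingly. Two contours are *compatible* if their sets $S$ are more than $100da$ apart and at least one of them is small. Otherwise we write $\gamma\not\sim\gamma'$.

**Lemma 4.1.** *Each $h\in\mathbb Z^{\mathcal I}/\mathbb Z$ is uniquely a sum of pairwise compatible contours, and $\|h\|=\sum\|\gamma\|$. Contours have integer representatives with $|\gamma|\le\|\gamma\|$ and $\int\omega|\gamma|\le Ca^d\|\gamma\|^{d+1}$. For $\lambda\ge C$ and all $y$,*
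$$
\sum_\gamma e^{-\lambda\|\gamma\|}|\gamma(y)|\le e^{-\lambda/2},\qquad
\sum_{\gamma'\not\sim\gamma}e^{-\lambda\|\gamma'\|}\le e^{-\lambda/2}\|\gamma\|,\qquad
\sum_\gamma e^{-\lambda\|\gamma\|}\le(L/a)^d.\tag{4.2}
$$

*Proof.* The form $d\tilde h$ is supported within $3da$ of $S(h)$. Its part near a small component $S$ is a smooth closed form on $D$, supported in $B(y_0,r)$, where $y_0\in S$ and $r=\operatorname{diam}S+4da$.

For small $\epsilon_0$, the set $D\cap B(y_0,2r)$ is simply connected, and it stays connected after removing $\overline B(y_0,r)$. So this closed form has a primitive on $D$ that vanishes outside $B(y_0,r)$.

A segment between adjacent centers comes within $3da$ of at most one component. The values of the primitive at the centers therefore have exactly the jumps of $h$ in $S$. They are integers by connectedness, and they define a small contour. After subtracting all small contours, we are left with zero or one large contour. Uniqueness and additivity hold because the jumps determine $h$ modulo constants.

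Normalize small contours as above, and large ones to vanish on some cell. Then $|\gamma|\le\|\gamma\|$. A large component has at least $cL/a$ points. Hence in both cases $\gamma$ vanishes on the cells of $\mathcal I$ farther than $Ca\|\gamma\|$ from any given point of $S(\gamma)$. With (3.3), this gives the integral bound.

There are at most $C^n$ small contours with $\|\gamma\|=n$ whose set $S$ contains a given point. There are at most $C^n$ large contours with $\|\gamma\|=n$ in all, since each component has at most $C(L/a)^d$ positions and at least $cL/a$ points. Summing over $n$ proves (4.2). ∎

### 4.2. Screening of a contour

**Lemma 4.2.** *For every $h$, $\ \sum_Q\omega_Q\sup_Q|Th|\le C\|h\|/a$.*

*Proof.* Put $E=a^{d-1}\|h\|$, and let $\Sigma=\{\operatorname{dist}(\cdot,D^c)\le10d\}$. The Poincaré trace inequality
$$
\inf_{t\in\mathbb R}\int_{\partial D}|\tilde h-t|\le C\int_D|\nabla\tilde h|
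$$
is scale invariant, so $C$ does not depend on $L$. Since $T1=0$, we may subtract the optimal $t$ from $h$. Integrating along normals and using (4.1) and (3.3), we get
$$
\int_\Sigma\omega|h|\le CE.\tag{4.3}
$$
Let $o(y)$ be the oscillation of $h$ on $B(y,4da)$. Using (4.3) near and outside the boundary, and the definition of $\|h\|$ inside, we find $\int\omega\,o\le CE$.

Write $Th=h-\eta v$, with $v=B\eta\rho h$. Then
$$
a^d\sum_Q\omega_Q\sup_Q|Th|\le C\int\omega\,(|h-v|+o).
$$
Let $F=\omega\operatorname{sgn}(h-v)$ and $u=BF$. Lemma 2.2 gives $|u|\le C\delta^{1/2}$, $|\nabla u|\le C$ and $|\Delta u|\le C\omega$. By the symmetry of $B$,
$$
\int\omega|h-v|=\int h\,(F-\rho\,\eta u)=-\int h\,\Delta u+\int(\eta h-h)\,\rho\,\eta u .
$$
The last integral is at most $C\int\omega\,o\le CE$.

For the other one, take a cutoff $\chi_1$ supported in $\mathcal I$, equal to $1$ outside $\Sigma$, with $|\nabla\chi_1|\le C$. The contribution of $(1-\chi_1)h$ is at most $CE$ by (4.3). The total variation of $\chi_1h$ is at most $CE$, so integration by parts bounds its contribution by $CE$ as well. ∎

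### 4.3. Cell factors and stability

We use norms and large-field regulators of the type introduced in [BY]. The $n$-th derivative of $P_Q$ with respect to $\psi$ is a measure on $Q^n$. For such functionals set
$$
\|P\|_{Q,\psi}=\sum_{n\ge0}\frac{r_Q^n}{n!}\|P^{(n)}(\psi)\|_{TV},\qquad r_Q=a\,\delta_Q^{1/2}.
$$
This norm is submultiplicative. Define the quadratic forms
$$
[\psi]_Q^2=\sum_{n=1}^da^{2n}\int_Q|\nabla^n\psi|^2,\qquad
\mathcal R_Q(\psi)=\int_Q(\rho-c_0\mathbf 1_{\mathcal I}+\epsilon\,\omega)\psi^2+a^{-1}[\psi]_Q^2 .
$$

**Lemma 4.3.** *There are $c_0,\epsilon,c_1>0$, depending only on $d$ and $U$, with $c_0\le\inf_D\rho$, such that*
$$
\|\partial_s^j(P_Q-1)\|_{Q,\psi}\le C_j\,a\,\omega_Q^4\,e^{M\mathcal R_Q(\psi)/2}.\tag{4.4}
$$
*Moreover, for every finite set $\mathcal Y$ of cells and every $h\in\mathbb Z^{\mathcal I}$,*
$$
e^{-2\pi^2M\int\rho\,hTh}\;\mathbb E\exp\Big((1+c_1)\frac M2\sum_{Q\in\mathcal Y}\mathcal R_Q(\phi-2\pi Th)\Big)\le C^{|\mathcal Y|}e^{-c_1\|h\|/a^2}.\tag{4.5}
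$$

*Proof of (4.4).* We find $c_0$ first. The argument works for any fixed $\epsilon\in(0,1)$. We omit the subscripts on the norm.

Put $x=a^{-1}\sup_Q|\psi|$ and $A=M\int_Q\rho\,\mathsf e(\psi)$. Sobolev's inequality and (2.1) give
$$
x^2\le CM\Big(\int_Q\psi^2+[\psi]_Q^2\Big),\qquad a^d(\operatorname{osc}_Q\psi)^2\le C[\psi]_Q^2.\tag{4.6}
$$
For real $t$ we have $|\mathsf e^{(n)}(t)|\le|t|^{(3-n)_+}$, and also $|\mathsf e'(t)|\le2|t|$ and $|\mathsf e''(t)|\le2$. Therefore
$$
\|\partial_s^jA\|\le C_j\,a\,\omega_Q^8(1+x)^3,\qquad\|A\|-|A|\le C\omega_Q^8(1+x).\tag{4.7}
$$
For $0\le\lambda\le1$, submultiplicativity gives $\|e^{\lambda A}\|\le e^{\operatorname{Re}A+\|A\|-|A|}$, where
$$
\operatorname{Re}A=\frac M2\int_Q\rho\psi^2-M\int_Q\rho(1-\cos\psi)\ge0 .
$$

We claim that
$$
1+\|P_Q\|\le Ce^{-c\epsilon\omega_Qx^2}e^{M\mathcal R_Q(\psi)/2}.\tag{4.8}
$$
For $Q\notin\mathcal I$ this follows from (4.6) and (4.7), and the same bound holds for $\|e^{\lambda A}\|$.

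For $Q\in\mathcal I$, put $t=\psi(y_Q)$. Cauchy's estimate on a disk of radius $2a$ gives
$$
\|\chi\|\le Ce^{-(|t|-\pi)_+^2/(4a^2)},\qquad\|\chi-1\|\le Ce^{-(\pi-|t|)_+^2/(4a^2)}.
$$
For all real $\psi$ and $t$,
$$
1-\cos\psi+(|t|-\pi)_+^2+(\psi-t)^2\ge c\psi^2 .
$$
Since $\rho\ge c$ on $Q$, there is therefore $c_0>0$ such that
$$
1+\|P_Q\|\le C\exp\Big(Cx+\frac M2\int_Q(\rho-c_0)\psi^2+CM[\psi]_Q^2\Big).
$$
With (4.6), this proves (4.8) for small $a$.

Now consider (4.4) with $j=0$. There are three cases.

- If $Q\notin\mathcal I$, use $e^A-1=A\int_0^1e^{\lambda A}d\lambda$, together with (4.7) and (4.8).
- If $Q\in\mathcal I$ and $x\ge a^{-1/3}$, (4.8) suffices.
- If $Q\in\mathcal I$ and $x\le a^{-1/3}$, then $\|A\|\le C$ and $|t|\le1$. Hence $\|P_Q-1\|\le Ca(1+x)^3$, and (4.8) absorbs $(1+x)^3$.

For $j\ge1$, $\partial_s^jP_Q$ is $P_Q$ times a polynomial without constant term in the $\partial_s^iA$. So (4.7) and (4.8) apply again.

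*Proof of (4.5).* For $u\in\mathcal H$, put $\psi=\eta u-2\pi h$ and $\Pi=\int|\nabla u|^2+\int_{\mathcal I}\psi^2$. Since $h=h\circ\mathsf p$, (3.3) gives $\int\omega\psi^2\le C\Pi$. In particular $\mathcal Q_h(u)\le C\Pi$. Also $\sum_Q[\psi]_Q^2\le Ca^2\int|\nabla u|^2$. Hence, for small $\epsilon$ and $a$,
$$
\mathcal Q_h(u)-\sum_Q\mathcal R_Q(\psi)\ge(1-Ca)\int|\nabla u|^2+c_0\int_{\mathcal I}\psi^2-C\epsilon\Pi\ge c\,\mathcal Q_h(u).
$$
This persists, with a smaller $c$, when $\mathcal R_Q$ is multiplied by $1+c_1$ and $c_1$ is small.

Comparing $2\pi h=\eta u-\psi$ on adjacent cells, and using that $h$ is integer valued, gives
$$
a^d\|h\|\le a^d\sum_{\text{adjacent}}(h_Q-h_{Q'})^2\le C\mathcal Q_h(u).
$$

Let $\mathsf A$ be the operator representing $(1+c_1)\sum_{\mathcal Y}\mathcal R_Q(\eta u)$ with respect to $\mathcal Q_0$. The case $h=0$ above shows that $0\le\mathsf A\le1-c$. The left side of (4.5) is a Gaussian integral, equal to
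$$
\det(1-\mathsf A)^{-1/2}\exp\Big(-\frac M2\inf_u\Big[\mathcal Q_h(u)-(1+c_1)\sum_{\mathcal Y}\mathcal R_Q(\psi)\Big]\Big)\le e^{C\operatorname{Tr}\mathsf A-c\|h\|/a^2}.
$$
Finally,
$$
\operatorname{Tr}\mathsf A=(1+c_1)M\sum_{\mathcal Y}\mathbb E\,\mathcal R_Q(\phi)\le C|\mathcal Y|.
$$
For the undifferentiated term this follows from (2.4). For the other term, $\mathcal Q_0\ge\int|\nabla u|^2$ gives $M\,\mathbb E[\phi]_Q^2\le M\,\mathbb E_0[\phi_0]_Q^2\le Ca^2$. ∎

## 5. Limit inversion at weak coupling

### 5.1. Polymer representation

In (3.5), expand $\prod_Q(1+(P_Q-1))$ and $e^{\mathcal V}$, and decompose $h$ into contours. The resulting series converges absolutely by (3.2) and Lemma 4.3.

Its terms are built from three kinds of *atoms* $\alpha$: cells, Mayer clusters and contours. Each has a functional $\mathsf K_\alpha$, a weight $\mathsf v(\alpha)$ and a size $\ell(\alpha)\ge1$.

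| $\alpha$ | $\mathsf K_\alpha(\psi)$ | $\mathsf v(\alpha)$ | $\ell(\alpha)$ |
|---|---|---|---|
| cell $Q$ | $P_Q(\psi)-1$ | $Ca\,\omega_Q^4$ | $\delta_Q$ |
| cluster $\mathbf y$ | $z_k(\mathbf y)e^{i\sum_l\psi(y_l)}$ | $\mathsf v(\mathbf y)$ | $\sum_l\delta(y_l)$ |
| contour $\gamma$ | $e^{-2\pi iM\int\rho\gamma}$ | $e^{-c_1\lVert\gamma\rVert/a^2}$ | $a^{-3/2}\lVert\gamma\rVert$ |

Put $h_\alpha=\gamma$ for a contour, and $h_\alpha=0$ otherwise. The measure $d\alpha$ is Lebesgue measure on clusters and counting measure on the other atoms. Two atoms are incompatible if they are the same cell or are incompatible contours.

Take pairwise compatible atoms $\alpha_1,\dots,\alpha_n$, and a positive semidefinite matrix $t$ with unit diagonal. Set
$$
I(t)=\exp\Big(-2\pi^2M\sum_{i,l}t_{il}\int\rho\,h_{\alpha_i}Th_{\alpha_l}\Big)\;\mathbb E\prod_i\mathsf K_{\alpha_i}(\psi_i).
$$
Here the $\psi_i$ are jointly Gaussian, with means $-2\pi\sum_lt_{il}Th_{\alpha_l}$ and covariances $t_{il}G/M$. Then $\mathcal Z=\sum_n\frac1{n!}\int I(\mathbf 1)\prod d\alpha_i$, where $\mathbf 1$ has all entries equal to $1$.

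The forest formula [BK, AR] states that
$$
I(\mathbf 1)=\sum_{\text{forests }\tau}\int_{[0,1]^\tau}\Big(\prod_{e\in\tau}\partial_{t_e}\Big)I(t^\tau)\prod_{e\in\tau}dt_e.
$$
The entry $t^\tau_{il}$ is the minimum of the $t_e$ on the path from $i$ to $l$, and is $0$ if there is no such path. The matrix $t^\tau$ is a convex combination of partition matrices, whose entries are $1$ within blocks and $0$ between blocks.

Each term factorizes over the trees of the forest. Call a compatible tuple $\mathcal P=(\alpha_1,\dots,\alpha_n)$ a *polymer*, and let $\mathsf z(\mathcal P)$ be the above sum restricted to spanning trees. Put
$$
d\mathfrak m(\mathcal P)=\frac{\mathsf z(\mathcal P)}{n!}\prod_i d\alpha_i,\qquad\ell(\mathcal P)=\sum_i\ell(\alpha_i).
$$
Two polymers are compatible if all their atoms are. Then
$$
\mathcal Z=\sum_{n\ge0}\frac1{n!}\int\mathbf 1_{\{\text{pairwise compatible}\}}\prod_{i=1}^nd\mathfrak m(\mathcal P_i).\tag{5.1}
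$$
The next lemma justifies this rearrangement.

### 5.2. Tree estimates and their derivatives

Let $\mathsf w=\mathsf v\,e^{3\ell}$.

**Lemma 5.1.** *For every function $\varphi\ge0$ on atoms and $0\le j\le q+1$,*
$$
\int e^{\ell(\mathcal P)}\sum_{\alpha\in\mathcal P}\varphi(\alpha)\;d|\partial_s^j\mathfrak m|(\mathcal P)\le C_j\int\varphi\,\mathsf w\,d\alpha .
$$

*Proof.* *Step 1: one tree.* Define $p_\alpha(Q)$ as follows. For a cell, $p_\alpha(Q)=r_Q^{-1}\mathbf 1_{\alpha=Q}$. For a cluster, it is the number of its points in $Q$. For a contour, it is zero.

A derivative $\partial_{t_{il}}$ acts on the covariance, the means or the prefactor of $I$. It produces a line between $\alpha_i$ and $\alpha_l$, to which we assign the factor
$$
\begin{aligned}
J(\alpha,\alpha')={}&\frac1M\sum_{Q,Q'}p_\alpha(Q)p_{\alpha'}(Q')\sup_{Q\times Q'}|G|+4\pi^2M\Big|\int\rho\,h_\alpha Th_{\alpha'}\Big|\\
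&+2\pi\sum_Q\Big(p_\alpha(Q)\sup_Q|Th_{\alpha'}|+p_{\alpha'}(Q)\sup_Q|Th_\alpha|\Big).
\end{aligned}
$$
By (4.4), a cell differentiated $n$ times has total variation at most $Ca\,\omega_Q^4\,n!\,r_Q^{-n}e^{M\mathcal R_Q/2}$. Derivatives of a cluster only produce evaluations at its points.

After these bounds, we are left with $I(t^\tau)$ in which each cell functional is replaced by $e^{M\mathcal R_Q/2}$ and every other functional by $1$. This quantity is log-convex in $t$. To see this, write the exponential of each nonnegative quadratic form as a Gaussian average of exponentials of real linear forms, using monotone finite-rank approximation. The quantity becomes an average of exponentials of affine functions of $t$, and Hölder's inequality applies.

It therefore suffices to bound it at partition matrices. There (4.5) applies to each block, with $\|\sum\gamma\|=\sum\|\gamma\|$. The spare factor $1+c_1$ in (4.5) supplies the uniform integrability needed for all the Gaussian differentiations. We obtain
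$$
|\mathsf z(\mathcal P)|\le\sum_\tau\prod_i\mathsf v(\alpha_i)\prod_{\alpha_i\text{ cell}}\deg_\tau(i)!\prod_{il\in\tau}J(\alpha_i,\alpha_l).\tag{5.2}
$$

*Step 2: one line.* Let $J_j$ be defined like $J$, with $\partial_s^j$ applied to $G$, $Th$ and $\int\rho\,hTh'$. By (3.2) and the cell weights,
$$
\int p_\alpha(Q)\,\mathsf w(\alpha)\,d\alpha\le C\omega_Q .
$$
For contours, $\mathsf w(\gamma)\le e^{-\lambda\|\gamma\|}$ with $\lambda=c_1/(2a^2)$. So (4.2) gives $\sum_\gamma\mathsf w(\gamma)|\gamma(y)|\le e^{-\lambda/2}$.

If $\alpha$ is a cell or a cluster, these two bounds and (2.4) give
$$
\int J_j(\alpha,\alpha')\,\mathsf w(\alpha')\,d\alpha'\le C_ja^2\sum_Qp_\alpha(Q)\,\delta_Q^{1/2}.
$$
This is at most $C_ja$ for a cell, and at most $C_ja^2\ell(\alpha)$ for a cluster.

For a contour, since $Ma^de^{-\lambda/2}\le1$,
$$
\int J_j(\gamma,\alpha')\,\mathsf w(\alpha')\,d\alpha'\le C_j\sum_{i\le j}\sum_Q\omega_Q\sup_Q|\partial_s^iT\gamma| .
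$$
By Lemma 4.2, the term $i=0$ is at most $C\|\gamma\|/a=C\sqrt a\,\ell(\gamma)$. By (2.4) and the symmetry of $G$, the other terms are at most $C_ja^{-d}\int\omega|\gamma|\le C_j\|\gamma\|^{d+1}$.

Also, (2.4) and Lemma 4.1 give the pointwise bound
$$
J_j(\alpha,\alpha')\le C_j\big(\ell(\alpha)\ell(\alpha')\big)^{d+3}.\tag{5.3}
$$

Now set
$$
\bar J=J+\epsilon_1\big(\ell(\alpha)\ell(\alpha')\big)^{-d-3}\sum_{j=1}^{q+1}J_j .
$$
Choose $a$ small in terms of $d$ and $U$, and then $\epsilon_1$ small in terms of $U,f,q$. We get
$$
\int\bar J(\alpha,\alpha')\,\mathsf w(\alpha')\,d\alpha'\le\begin{cases}1/4,&\alpha\text{ a cell},\\ \ell(\alpha),&\text{otherwise}.\end{cases}\tag{5.4}
$$

*Step 3: derivatives in $s$.* A derivative of a tree term acts in one of three ways.

- It differentiates a functional $\mathsf K_\alpha$. By Section 3.1, Lemma 4.1 and (4.4), this costs a constant times a power of $\ell(\alpha)$.
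- It differentiates a line. The result is bounded by $\epsilon_1^{-1}\bar J$ times a power of the sizes.
- It differentiates the covariance, the means or the prefactor. This adds a line, possibly from an atom to itself, which is bounded by (5.3). It raises the degrees by at most two in total.

After $j$ derivatives, both the number of terms and the increase in the factorials are polynomial in $n\le\ell(\mathcal P)$. All these polynomial factors are at most $C_je^{\ell(\mathcal P)}$. Hence $|\partial_s^j\mathsf z(\mathcal P)|$ is at most $C_je^{\ell(\mathcal P)}$ times the right side of (5.2), with $\bar J$ in place of $J$.

*Step 4: summation.* Let $\mathsf S_m(\alpha)$ be the integral over trees rooted at $\alpha$ and of depth at most $m$, with the usual symmetry factors. Each vertex has weight $\mathsf ve^{2\ell}$, each line has weight $\bar J$, and each cell with $n$ children has the extra factor $(n+1)!$. With $x=\int\bar J(\alpha,\alpha')\mathsf S_m(\alpha')\,d\alpha'$,
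$$
\mathsf S_{m+1}(\alpha)=\mathsf v(\alpha)e^{2\ell(\alpha)}\times\begin{cases}(1-x)^{-2},&\alpha\text{ a cell},\\e^x,&\text{otherwise}.\end{cases}
$$
By (5.4) and induction, $\mathsf S_m\le\mathsf w$ for all $m$. Letting $m\to\infty$ proves the lemma. ∎

### 5.3. Proof of Theorem 1.1

We use the Kotecký–Preiss criterion in the form of [U, Theorem 1]. Suppose that a complex measure $\mathfrak m$ satisfies $\int e^\ell\,d|\mathfrak m|<\infty$ and
$$
\int_{\mathcal P'\not\sim\mathcal P}e^{\ell(\mathcal P')}\,d|\mathfrak m|(\mathcal P')\le\ell(\mathcal P)\quad\text{for all }\mathcal P.\tag{5.5}
$$
Then (5.1) is the exponential of an absolutely convergent cluster series, whose sum is bounded by $\int e^\ell\,d|\mathfrak m|$.

By (3.2), (4.2) and the cell weights,
$$
\int_{\alpha'\not\sim\alpha}\mathsf w\,d\alpha'\le Ca\,\ell(\alpha),\qquad\int\mathsf w\,d\alpha\le C(L/a)^d\le CN .
$$
Lemma 5.1 therefore gives
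$$
\int_{\mathcal P'\not\sim\mathcal P}e^{\ell}\,d|\partial_s^j\mathfrak m|\le C_ja\,\ell(\mathcal P),\qquad\int e^\ell\,d|\partial_s^j\mathfrak m|\le C_jN .
$$
Take $a$ so small that $C_0a\le\frac12$. Like all previous conditions on $a$ and $L$, this involves only $d$ and $U$.

Let $\widetilde{\mathfrak m}_s$ be the Taylor polynomial of $\mathfrak m$ of degree $q$ at $s=0$. It satisfies (5.5) for complex $|s|\le s_1$, where $s_1>0$ depends only on $U,f,q$. Its partition function $\widetilde{\mathcal Z}(s)$ thus has a holomorphic logarithm in this disk, bounded by $C_qN$. Cauchy's estimate gives
$$
\big|\partial_s^q\log\widetilde{\mathcal Z}(0)\big|\le C(U,f,q)\,N .
$$
The bound with $j=q+1$ shows that, at fixed $N$ and for real $s$, the measure $\mathfrak m-\widetilde{\mathfrak m}_s$ has total variation $O(|s|^{q+1})$. Hence $\mathcal Z-\widetilde{\mathcal Z}=O(|s|^{q+1})$, and the two logarithms have the same $q$-th derivative at $0$.

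The other terms of (3.4) were bounded in Section 3. So $|R_N^{(q)}(0)|\le C(U,f,q)N$, and (1.1) finishes the proof. ∎

## 6. The third cumulant beyond weak coupling

We prove Theorem 1.2. Constants now depend on $U,f,\Gamma_1$, and we put $n=\Gamma N$.

By Moser's argument we may assume that the maps $\Phi_s$ of Lemma 2.1, with $k$ large, push $\mu_0$ to $\mu_s$. Indeed, it suffices to compose them with the flow of a field tangent to $\partial D_0$, obtained from a Neumann problem. Let
$$
F_s=\frac12\iint_{x\ne x'}V_d\;d\Big(\frac1N\sum_i\delta_{\Phi_s(x_i)}-\mu_s\Big)^{\otimes2}+\frac{\log N}{4N}\mathbf 1_{d=2}+CN^{-2/d}.
$$

The commutator estimate [RS, Theorem 1.1] says the following, for $C$ large. We have $F_s\ge0$. If $v$ is a $C^3$ vector field with bounded derivatives, and $V_d(x-x')$ is replaced by $\nabla^jV_d(x-x'):(v(x)-v(x'))^{\otimes j}$, then the double integral is at most $C(v,j)F_s$ in absolute value. By polarization, $|\partial_s^jF_s|\le CF_s$ for $j\le3$.

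Changing variables gives $e^{R_N(s)}=\text{const}\int e^{-H_s}$, where
$$
H_s=\beta N^2F_s+\Omega_d\beta N\sum_i\zeta_s(\Phi_s(x_i))-\sum_i\log\det D\Phi_s(x_i)+Cn .
$$
For $C$ large, Lemma 2.1 gives $H_s\ge n$ and $|\partial_s^jH_s|\le CH_s$ for $j\le3$.

The confinement gives $\int e^{-H_s/2}\le e^{Cn}$. We also have the standard bound $\int e^{-H_s}\ge e^{-Cn}$. To obtain it, cut $D_s$ into $N$ pieces of equal mass and diameter $O(N^{-1/d})$, place one particle in each according to $\mu_s$, sum over labelings, and apply Jensen's inequality. Thus $\langle e^{H_s/2}\rangle\le e^{Cn}$. By Jensen's inequality again, $\langle e^{AH_s/n}\rangle\le e^{CA}$ for $0\le A\le n/2$.

It follows that
$$
|R_N'|\le Cn,\qquad R_N''=\operatorname{Var}H_s'-\langle H_s''\rangle\ge-Cn .
$$
Hence $\int_{-2s_0}^{2s_0}|R_N''|\le Cn$. By the Hardy–Littlewood maximal inequality, for $|s|\le s_0$ outside a set of measure $\varepsilon$,
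$$
|R_N(s+t)-R_N(s)-tR_N'(s)|\le Cnt^2/\varepsilon\qquad(|t|\le s_0).
$$

Fix such an $s$. Take $t=\pm\sqrt{\varepsilon/n}$ and put $\mathsf X=H_s'-\langle H_s'\rangle$. Since $H_{s+t}\le H_s+tH_s'+Ct^2H_s$, the last display gives $\langle e^{-t\mathsf X-Ct^2H_s}\rangle\le C$. By Cauchy–Schwarz, $\langle e^{-t\mathsf X/2}\rangle\le C$ for both signs of $t$. So $\langle|\mathsf X|^3\rangle\le C(n/\varepsilon)^{3/2}$, and
$$
|R_N'''(s)|=\big|-\langle\mathsf X^3\rangle+3\langle\mathsf XH_s''\rangle-\langle H_s'''\rangle\big|\le C(n/\varepsilon)^{3/2}.
$$
Since $n^{3/2}/(\beta N^2)=\beta^{1/2}N^{1-3/d}$, the theorem follows from (1.1). ∎

## 7. Conclusion

For $d\ge3$ and coupling below a fixed threshold, every cumulant of a smooth linear statistic is given to leading order by a derivative of the equilibrium energy. From the third cumulant on, this derivative is a boundary quantity.

Three questions remain. The first is strong coupling in $d\ge3$, including fixed $\beta$, where a crystalline phase could change the answer. The second is whether the exceptional set in Theorem 1.2 can be removed. The third is the case of disconnected droplets, where the wells of different components can shift relative to each other.

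## Appendix A. Smooth motion of the droplet

We prove Lemma 2.1. Let $\mathbf n$ be the outward normal to $\partial D_0$. For small $r\in C^{k+1,1/2}(\partial D_0)$, extend $r\mathbf n$ by a bounded linear operator to a compactly supported vector field. Let $\Phi^r$ be the identity plus this field, and put
$$
u=U_s+g*\big(\Delta U_s\,\mathbf 1_{\Phi^r(D_0)}\big).
$$

The field $\mathsf E=\nabla(u-U_s)$ vanishes at infinity and solves $-\Delta\mathsf E=\nabla(\Delta U_s\mathbf 1_{\Phi^r(D_0)})$. Pulled back by $\Phi^r$, this is an equation in divergence form. Its coefficients and data are $C^{k,1/2}$ on each side of $\partial D_0$ and depend smoothly on $(r,s)$. By the Schauder estimate for transmission problems and a Neumann series, $\mathsf E\circ\Phi^r$ is $C^{k+1,1/2}$ on each side and depends smoothly on $(r,s)$.

Consider the following equations for $(r,\lambda)$, with $\lambda\in\mathbb R$:
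$$
\mathbf n\cdot(\nabla u\circ\Phi^r)=\lambda\ \text{ on }\partial D_0,\qquad\int_{\Phi^r(D_0)}\Delta U_s=\Omega_d .
$$
They hold at $(r,\lambda,s)=0$, where $\nabla u$ vanishes in $D_0$. With $m=\dot r\,\Delta U$, their linearization is
$$
(m,\dot\lambda)\mapsto\Big(\partial_n^-\mathcal Sm-\dot\lambda,\ \int_{\partial D_0}m\Big).
$$
Here $\mathcal S$ is the single-layer potential and $\partial_n^-$ is the interior normal derivative.

This map is Fredholm of index zero. On its kernel, integration over $\partial D_0$ gives $\dot\lambda=0$, so $\mathcal Sm$ is constant on the connected set $D_0$. Since $\int m=0$, the Coulomb energy of $m$ vanishes, and $m=0$. The implicit function theorem therefore gives a smooth solution $(r(s),\lambda(s))$. Put $\Phi_s=\Phi^{r(s)}$.

The function $u$ is harmonic in $\Phi_s(D_0)$, and has constant derivative along a direction transverse to the boundary. Hopf's lemma at its maximum and at its minimum shows that it equals a constant $c_s$ there. Thus $\zeta_s=(u-c_s)/\Omega_d$ vanishes on the boundary together with its gradient.

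The regularity above gives $|\partial_s^j(\zeta_s\circ\Phi_s)|\le C\min(1,t^2)$. The exterior second normal derivative of $\zeta_0$ is $\Delta U/\Omega_d>0$, so assumptions 1–3 give $\zeta_0\ge2c(U)\min(t,t^2)$. The lower bound on $\zeta_s\circ\Phi_s$ follows for small $s$. These are the Euler–Lagrange conditions, which identify $\mu_s$. ∎

## References

[AHM] Y. Ameur, H. Hedenmalm, N. Makarov, *Random normal matrices and Ward identities*, Ann. Probab. 43 (2015).

[AR] A. Abdesselam, V. Rivasseau, *Trees, forests and jungles: a botanical garden for cluster expansions*, Lecture Notes in Phys. 446 (1995).

[AS] S. Armstrong, S. Serfaty, *Thermal approximation of the equilibrium measure and obstacle problem*, Ann. Fac. Sci. Toulouse 31 (2022).

[B] D. Brydges, *A rigorous approach to Debye screening in dilute classical Coulomb systems*, Comm. Math. Phys. 58 (1978).

[BBNY] R. Bauerschmidt, P. Bourgade, M. Nikula, H.-T. Yau, *The two-dimensional Coulomb plasma: quasi-free approximation and central limit theorem*, Adv. Theor. Math. Phys. 23 (2019).

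[BF] D. Brydges, P. Federbush, *Debye screening*, Comm. Math. Phys. 73 (1980).

[BK] D. Brydges, T. Kennedy, *Mayer expansions and the Hamilton–Jacobi equation*, J. Stat. Phys. 48 (1987).

[BL] J. Boursier, T. Leblé, *Existence of a fluid phase for the two-dimensional one-component plasma*, arXiv:2611.17174.

[BLS] P. Bourgade, P. Le Doussal, G. Schehr, *Linear statistics in the Coulomb gas: cumulants beyond rotational invariance*, arXiv:2610.33659.

[BY] D. Brydges, H.-T. Yau, *Grad $\phi$ perturbations of massless Gaussian fields*, Comm. Math. Phys. 129 (1990).

[DLMS] B. De Bruyne, P. Le Doussal, S. N. Majumdar, G. Schehr, *Linear statistics for Coulomb gases: higher order cumulants*, J. Phys. A 57 (2024).

[FE] *Free energy expansion for determinantal Coulomb gases with general external potentials*, arXiv:2612.34400.

[FK] P. Federbush, T. Kennedy, *Surface effects in Debye screening*, Comm. Math. Phys. 102 (1985).

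[I] J. Imbrie, *Debye screening for jellium and other Coulomb systems*, Comm. Math. Phys. 87 (1983).

[LS] T. Leblé, S. Serfaty, *Fluctuations of two dimensional Coulomb gases*, Geom. Funct. Anal. 28 (2018).

[P] O. Penrose, *Convergence of fugacity expansions for classical systems*, in Statistical Mechanics: Foundations and Applications, Benjamin (1967).

[RS] M. Rosenzweig, S. Serfaty, *Sharp commutator estimates of all order for Coulomb and Riesz modulated energies*, arXiv:2407.15650.

[RV] B. Rider, B. Virág, *The noise in the circular law and the Gaussian free field*, Int. Math. Res. Not. (2007).

[S] S. Serfaty, *Gaussian fluctuations and free energy expansion for Coulomb gases at any temperature*, Ann. Inst. H. Poincaré Probab. Stat. 59 (2023).

[Sch] D. Schaeffer, *A stability theorem for the obstacle problem*, Adv. Math. 17 (1975).

[SS] S. Serfaty, J. Serra, *Quantitative stability of the free boundary in the obstacle problem*, Anal. PDE 11 (2018).

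[U] D. Ueltschi, *Cluster expansions and correlation functions*, Mosc. Math. J. 4 (2004).

[WZ] P. Wiegmann, A. Zabrodin, *Large scale correlations in normal non-Hermitian matrix ensembles*, J. Phys. A 36 (2003).
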